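\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Partially functional linear model from sketched curves:\\ Minimax rates for shared, oblivious and adaptive sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the partially functional linear model when each of $n$ curves is available only through $m$ linear measurements chosen by the statistician. The design is Gaussian with unknown covariance, the slope lies in a reproducing kernel Hilbert space, the associated eigenvalues decay as $\ell^{-2r}$, and the scalar coefficients are sparse. For every $m\ge2$ we determine the minimax prediction error, over all sketches and all estimators, up to constant factors. Sketching adds one term to the usual rate. This term is $m^{-2r}$ if all subjects share one sketch, $(nm^{2r})^{-2r/(4r+1)}$ if the sketches may differ but are fixed in advance, and $(nm)^{-r/(r+1)}$ if they may be chosen adaptively. When the functional part dominates the error, the statistical dimension is therefore the critical sketch size for all three classes. Below that size the classes are separated by polynomial factors. One convex program attains all three rates.
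\end{abstract}

\section{Introduction}

Functional linear regression explains a response $Y$ by a random curve $X$ on an interval $\mathcal T$, through the inner product $\langle X,f^*\rangle=\int_{\mathcal T}X(t)f^*(t)\,dt$. If a long vector $\bZ\in\RR^p$ of scalar covariates is recorded too, one obtains the partially functional linear model (PFLM)
\begin{equation}\label{model}
Y=\langle X,f^*\rangle+\bZ^T\gamma^*+\varepsilon .
\end{equation}
Here $\varepsilon\sim N(0,1)$ is independent of $(X,\bZ)$, and $\gamma^*$ has at most $p_0$ nonzero entries.

Lv, He and Wang (2021) place $f^*$ in a reproducing kernel Hilbert space (RKHS) and obtain the prediction rate $n^{-2r/(2r+1)}+p_0\log p/n$, where $r$ measures the decay of a kernel spectrum. To reduce storage and computation, they replace the kernel matrix by a randomized sketch. In effect, each curve then enters the fit through $m$ numbers $\langle X_i,\psi_1\rangle,\dots,\langle X_i,\psi_m\rangle$. Following Yang, Pilanci and Wainwright (2017), they recommend taking $m$ of the order of the statistical dimension $n^{1/(2r+1)}$, and they examine the method by simulation.

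This leaves a basic question. What is the best accuracy that any method can reach with $m$ numbers per curve? In particular, can a better sketch get below the statistical dimension at no cost, and what should be done when $m$ has to be much smaller? We answer these questions for Gaussian designs.

\subsection{Our Contributions}

Put $\rho=p_0\log(ep/p_0)/n$ and $\Phi_0=\rho+n^{-2r/(2r+1)}$. We show that the minimax prediction error has the following order:
\begin{equation}\label{rates}
\begin{array}{ll}
\Phi_\sh=\Phi_0+m^{-2r} & \text{for one sketch shared by all subjects},\\[3pt]
\Phi_\ob=\Phi_0+(nm^{2r})^{-\frac{2r}{4r+1}} & \text{for individual sketches fixed in advance},\\[3pt]
\Phi_\ad=\Phi_0+(nm)^{-\frac{r}{r+1}} & \text{for adaptively chosen sketches}.
\end{array}
\end{equation}

First, Theorem \ref{upper} attains these rates, with no extra logarithm and no knowledge of the covariance of $(X,\bZ)$. A shared sketch of bounded size is inconsistent, whereas two measurements per curve give a polynomial rate once the sketches vary. The difficulty is that a few directions of large variance, whose location is unknown, dominate a generic measurement and hide all the others. An adaptive sketch can learn to avoid them. A sketch fixed in advance must cancel them afterwards, within the $m$ numbers of each subject.

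Second, Theorem \ref{lower} gives matching lower bounds over all sketches and all estimators. The adaptive bound holds even if the covariance is known and each measurement depends on all responses and all earlier measurements.

Third, Corollary \ref{critical} identifies the smallest sketch that preserves the rate $\Phi_0$. In the smooth regime, where $n^{-2r/(2r+1)}$ dominates, this is the statistical dimension for all three classes. In the sparse regime, where $\rho$ dominates, the three critical sizes differ and depend on the scalar part of the model.

\subsection{Related Work}

For fully observed curves, the RKHS prediction rate is due to Cai and Yuan (2012), and the sparse rate is classical (Verzelen, 2012). Regression on one shared random projection was analyzed by Maillard and Munos (2012) and Slawski (2018). Our shared case follows that line and is included for comparison. To our knowledge, the other two rates in \eqref{rates} are new for this problem, even without scalar covariates.

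The closest observation model is learning from a few attributes per example (Cesa-Bianchi, Shalev-Shwartz and Shamir, 2011; Hazan and Koren, 2012; Kukliansky and Shamir, 2015). That work samples coordinates in finite dimension and gives excess risks of order $n^{-1/2}$. Azizyan, Krishnamurthy and Singh (2018) estimate a covariance matrix from individual random projections. Yan and Yao (2026) obtain minimax rates for functional linear regression from discretely observed curves, a setting in which the measurements are point values and not freely chosen functionals. The exponent $r/(r+1)$ also arises under communication constraints when the relevant basis is known (Barnes, Han and \"Ozg\"ur, 2020; Zaman and Szab\'o, 2022).

Several of our tools are borrowed. Unbiased imputation by independent measurements comes from the attribute literature above. The estimator is a Dantzig selector (Cand\`es and Tao, 2007) of the kind used with noisy covariates (Rosenbaum and Tsybakov, 2010). Recursive whitening was used for private estimation by Kamath, Li, Singhal and Ullman (2019). Property (W2) below is a stable splitting in the sense of subspace correction (Xu, 1992). Lemma \ref{approx} adapts an argument of Halko, Martinsson and Tropp (2011). Coordinatewise information bounds for adaptive measurements appear in Arias-Castro, Cand\`es and Davenport (2013).

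\subsection{Paper organization}

Section \ref{sec2} defines the three classes of sketches and the estimator. Section \ref{sec3} states the minimax rates. Section \ref{sec4} constructs the sketches and derives the critical sketch dimensions, and Section \ref{sec5} concludes. Appendix A proves the main results, and Appendix B proves the lemmas.

\section{Problem Statement and Proposed Method}\label{sec2}

\subsection{Notation}

For a vector $z$, we write $|z|$ for its Euclidean norm, $|z|_1$ for its $\ell_1$-norm, and $|z|_{(p_0)}$ for the Euclidean norm of its $p_0$ largest entries in absolute value. For matrices, $\|\cdot\|_\op$ and $\|\cdot\|_F$ are the operator and Frobenius norms, $\sigma_{\min}$ is the least singular value, and $A^+$ is the pseudoinverse. For a function $g$ of a new observation $(X,\bZ)$, we put $\|g\|^2=\E g^2$, with the training data and the sketches held fixed.

The relations $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend only on $r$, on $\Lambda_{\min}$ and $\Lambda_{\max}$ below, and on a prescribed failure probability $\delta$.

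\subsection{Kernel Method}

Let $K$ be a known continuous positive semi-definite kernel of infinite rank on a compact interval $\mathcal T$, with RKHS $\mathcal H_K$ and integral operator $L_K$. Let $C$ be the covariance function of $X$. The process $x=L_K^{1/2}X$ has covariance operator $L_K^{1/2}L_CL_K^{1/2}$, whose eigenvalues we denote by $s_1\ge s_2\ge\cdots$. If $\|f^*\|_K\le1$, then in an eigenbasis of this operator
\[
\langle X,f^*\rangle=\sum_j\theta_jx_j,\qquad \E x_j^2=s_j,\qquad \sum_j\theta_j^2\le1 .
\]

We first pass to a finite working model. Draw independent centered Gaussian processes $\omega_1,\dots,\omega_d$ with covariance $K$, and set
\[
\xi=d^{-1/2}\big(\langle X,\omega_1\rangle,\dots,\langle X,\omega_d\rangle\big)^T,\qquad \Gamma=\Cov(\xi),\qquad \lambda=d^{-2r}.
\]
Moments of $\xi$ are always taken with the $\omega_\ell$ fixed. Every linear form in $\xi$ is a single measurement of $X$. The working dimension $d$ may be much larger than $m$.

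\begin{lem}\label{approx}
Suppose that $s_\ell\le\ell^{-2r}$ with $r>1/2$, and $\|f^*\|_K\le1$. Let $\alpha^*$ minimize $\|\langle X,f^*\rangle-\xi^T\alpha\|^2+\lambda|\alpha|^2$, and put $e=\langle X,f^*\rangle-\xi^T\alpha^*$. There is $R=R(r,\delta)\ge1$ such that, with probability at least $1-\delta$,
\begin{equation}\label{work}
\tr\Gamma\le R^2,\qquad |\alpha^*|\le R,\qquad \|e\|^2\le R^2\lambda,\qquad \E[\xi e]=\lambda\alpha^* .
\end{equation}
\end{lem}

\subsection{Regularized Estimation and Randomized Sketches}

Let $(Y_i,X_i,\bZ_i)$, $i\le n$, be independent draws from \eqref{model}. The statistician sees every $(Y_i,\bZ_i)$. The curve $X_i$ is seen only through at most $m$ numbers $\langle X_i,\psi\rangle$, with test functions $\psi\in\mathcal L_2(\mathcal T)$. We consider three nested classes of randomized rules for choosing them.
\begin{itemize}
\item \emph{Shared} ($\sh$). The same $m$ functions are used for every subject. They are drawn independently of the data.
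\item \emph{Oblivious} ($\ob$). The functions may differ between subjects. They are drawn from an arbitrary joint law, independently of the data.
\item \emph{Adaptive} ($\ad$). Measurements are made one at a time, in any order. The next subject and function may depend on all $(Y_i,\bZ_i)$ and on all previous measurements.
\end{itemize}
An estimator returns $\widehat f\in\mathcal L_2(\mathcal T)$ and $\widehat\gamma\in\RR^p$. Its error is $\|\widehat g-g^*\|^2$, where $\widehat g=\langle X,\widehat f\rangle+\bZ^T\widehat\gamma$ and $g^*=\langle X,f^*\rangle+\bZ^T\gamma^*$.

Our method is as follows. Write $d=Bk$ and split $\{1,\dots,d\}$ into blocks $I_1,\dots,I_B$ of size $k$. A pilot sample of at most $n/2$ subjects supplies an invertible $d\times d$ matrix $W$, which comes with a scale $\tau\ge\lambda$; see Section \ref{sec4}. We call $u=W^T\xi$ the instrument.

The main sample consists of $N$ other subjects, where $N$ is the largest multiple of $B$ not exceeding $n/2$. Divide it into $B$ equal groups. For a subject $i$ in group $b$, measure the $k$ entries of $u_i$ indexed by $I_b$. Also measure one probe $v_i^T\xi_i$, where $v_i\sim N(0,I_d)$ is drawn afresh. Let $\widetilde u_i\in\RR^d$ equal $Bu_i$ on $I_b$ and zero elsewhere, and define
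\[
\widetilde\xi_i=v_iv_i^T\xi_i,\qquad \varrho_i(\alpha,\gamma)=Y_i-\widetilde\xi_i^T\alpha-\bZ_i^T\gamma,\qquad
\kappa=\frac{B\tau}{\lambda},\qquad \epsilon^2=\lambda+\frac{\kappa d}{n}+\rho .
\]
The factor $\kappa\ge1$ is the inflation of variance caused by sketching. With sums over the main sample, let $(\widehat\alpha,\widehat\gamma)$ solve
\begin{equation}\label{method}
\min|\gamma|_1\quad\text{subject to}\quad |\alpha|\le R,\quad
\Big|\frac1N\sum_i\widetilde u_i\varrho_i\Big|\le C_1\epsilon\sqrt{\frac\lambda\tau},\quad
\Big|\frac1N\sum_i\bZ_i\varrho_i\Big|_{(p_0)}\le C_1\epsilon ,
\end{equation}
where $C_1$ is a sufficiently large constant. If the program is infeasible, return zero. Finally, put $\widehat f=d^{-1/2}\sum_\ell\widehat\alpha_\ell\omega_\ell$.

\section{Main Results: Minimax Rates}\label{sec3}

\subsection{Upper Bounds}

Let $\mathcal P$ be the set of all laws \eqref{model} that satisfy the following conditions.

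\medskip
\noindent{\bf Condition A} (Design condition). The pair $(X,\bZ)$ is centered and jointly Gaussian. For constants $0<\Lambda_{\min}\le\Lambda_{\max}$,
\[
\Cov(\bZ\mid X)\succeq\Lambda_{\min}^2I,\qquad \Cov(\bZ)\preceq\Lambda_{\max}^2I .
\]

\noindent{\bf Condition B} (Eigenvalue condition). For some $r>1/2$, we have $s_\ell\le\ell^{-2r}$ for all $\ell\ge1$.

\medskip
\noindent{\bf Condition C} (Parameter condition). We have $\|f^*\|_K\le1$, and $\gamma^*$ has at most $p_0$ nonzero entries, where $1\le p_0\le p/8$.

\medskip
Condition A allows dependence between the curve and the scalars. It asks for no smoothness of the regression of $\bZ$ on $X$. Condition B restricts only the eigenvalues $s_\ell$, so the eigenfunctions are arbitrary and unknown.

\begin{thm}\label{upper}
For every $\delta\in(0,1)$ there are constants $c_0,n_0,C>0$ with the following property. Let $n\ge n_0$, $\rho\le c_0$ and $m\ge2$. For each $\star\in\{\sh,\ob,\ad\}$, the estimator \eqref{method}, with the sketch of class $\star$ constructed in Section \ref{sec4}, satisfies
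\[
\sup_{P\in\mathcal P}\PP\big(\|\widehat g-g^*\|^2>C\,\Phi_\star\big)\le\delta .
\]
The adaptive sketch visits each subject once, ignores the responses, and uses a number of rounds that depends only on $r$.
\end{thm}

\subsection{Lower Bounds}

\begin{thm}\label{lower}
There is $c>0$ such that, for all $n,m\ge1$ and each $\star\in\{\sh,\ob,\ad\}$, every sketch of class $\star$ and every estimator satisfy
\[
\sup_{P\in\mathcal P}\PP\big(\|\widehat g-g^*\|^2\ge c\,\Phi_\star\big)\ge\frac13 .
\]
For $\star\in\{\sh,\ad\}$, this remains true if the law of $(X,\bZ)$ is revealed before the sketch is chosen. For $\star=\ob$, it remains true if that law is revealed afterwards.
\end{thm}

Together the two theorems establish \eqref{rates}. They also show what adaptivity buys. If the covariance is known in advance, one can take $W=(\Gamma+\lambda I)^{-1/2}$, and the proof of Theorem \ref{upper} then gives the rate $\Phi_\ad$ with an oblivious sketch. Thus adaptivity compensates exactly for not knowing the covariance, and using the responses to steer the sketch cannot improve the rate.

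Because the covariance may be revealed, the adaptive lower bound also covers sketches built from the true principal components, or from any number of auxiliary unlabeled curves. Nystr\"om sketches with held-out landmarks are an example.

\section{Randomized Sketches and Optimization}\label{sec4}

\subsection{The Convex Program}

Problem \eqref{method} is convex in $d+p$ variables, and it never forms a kernel matrix. Its analysis needs two properties of the instrument. Call $W$ \emph{admissible at scale $\tau$}, with constant $L$, if the following hold.
\begin{itemize}
\item[(W1)] $\|W\|_\op^2\le L/\tau$, and $\Cov(u_{I_b})\preceq LI$ for every block $b$.
\item[(W2)] For every $\Delta\in\RR^d$ there is $a\in\RR^d$ such that
\[
\|\xi^T\Delta-u^Ta\|^2\le L\lambda|\Delta|^2,\qquad
|a|^2\le L\frac\tau\lambda\big(\|\xi^T\Delta\|^2+\lambda|\Delta|^2\big).
\]
\end{itemize}
The first property bounds the noise in each group. The second says that a predictor can be reassembled from pieces that the separate groups can see.

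\begin{prop}\label{oracle}
Condition on the $\omega_\ell$ and on the pilot sample. Suppose that \eqref{work} holds and that $W$ is admissible at a scale $\tau\ge\lambda$. There are constants $C_1,c_1>0$ such that, if $n\ge\max(d^2,16)$ and $\kappa(d/n+\rho)\le c_1$, then with probability at least $1-\delta$,
\[
\|\widehat g-g^*\|^2\lesssim d^{-2r}+\frac{\kappa d}{n}+\rho .
\]
Here the constants may also depend on $R$ and $L$.
\end{prop}

\subsection{Choice of Random Sketch}

\noindent{\bf Oblivious sketch.} Divide $N$ pilot subjects into $B$ equal groups. In group $b$, measure $\xi_{I_b}$, and let $\widehat\Gamma_b$ be its empirical second moment matrix. Put
\[
\tau=k^{1-2r}/d,\qquad W=\mathrm{diag}\big((\widehat\Gamma_1+\tau I)^{-1/2},\dots,(\widehat\Gamma_B+\tau I)^{-1/2}\big).
\]
Since $W$ is block diagonal, $u_{I_b}$ can be computed from $\xi_{I_b}$ after all measurements have been made. The sketch is therefore oblivious: it simply gives each group its own Gaussian sketch.

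\begin{lem}\label{oblem}
If $d^2\le n$ and $n$ is large enough, then with probability at least $1-\delta$ this $W$ is admissible at scale $\tau$, with $L\lesssim1$. In this case $\kappa=B^{2r}$.
\end{lem}

\noindent{\bf Shared sketch.} Use the same construction with $B=1$ and $k=d\le m$. The whole vector $\xi_i$ is measured, and the probe is computed from it.

\medskip
\noindent{\bf Adaptive sketch.} Here the pilot sample whitens $\xi$. Put
\[
\iota=\frac12\min\Big\{\frac{2r-1}{4r+4},\frac1{12}\Big\},\qquad \eta=n^{-\iota},\qquad J=\lceil2/\iota\rceil,\qquad h=\lfloor m/2\rfloor .
\]
Start from $W_0=(R^2+1)^{-1/2}I$. In round $t=0,\dots,J-1$, take $\lfloor n/(2J)\rfloor$ new subjects. For each of them, with $w=W_t^T\xi$, draw independent standard Gaussian $h\times d$ matrices $G',G''$ and measure $G'w$ and $G''w$. Form
\[
w'=G'^TG'w/h,\qquad w''=G''^TG''w/h .
\]
Let $\widehat\Sigma_t$ be the symmetric part of the average of $w'w''^T$, plus $\lambda W_t^TW_t$. Set
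\[
W_{t+1}=W_t(\widehat\Sigma_t+\eta I)^{-1/2},
\]
or keep $W_t$ if the matrix in parentheses is not positive definite. The output is $W=W_J$.

\begin{lem}\label{adlem}
Suppose that $\tr\Gamma\le R^2$, $2\le m\le d$, $d^{2r+1}\le n$ and $d^{2r+2}\le nm$. If $n$ is large enough, then with probability at least $1-\delta$ this $W$ is admissible at scale $\tau=\lambda$, with $L=3$. In this case $\kappa=B$.
\end{lem}

When $d$ exceeds $m$, we have $B\asymp d/m$. Balancing $d^{-2r}$ against $B^{2r}d/n$, or against $Bd/n$, gives the two new terms in \eqref{rates}.

\subsection{Choice of the Sketch Dimension}

We now fix the parameters. Let $C_0\ge1$ be a large constant, and put $d_0(\Phi)=\lfloor(C_0\Phi)^{-1/(2r)}\rfloor$. For the shared sketch, take $d=\min\{m,d_0(\Phi_0)\}$. For $\star\in\{\ob,\ad\}$, take
\begin{equation}\label{choice}
d_0=d_0(\Phi_\star),\qquad k=\min\{m-1,d_0\},\qquad B=\lfloor d_0/k\rfloor,\qquad d=Bk .
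\end{equation}
If $B=1$, the oblivious construction is used in both cases.

Comparing each extra term in \eqref{rates} with $\Phi_0$ gives the following consequence of Theorems \ref{upper} and \ref{lower}.

\begin{cor}\label{critical}
In the setting of Theorem \ref{upper}, put $d_*=\Phi_0^{-1/(2r)}$ and $\chi=d_*^{2r+1}/n\le1$. The rate $\Phi_0$ is attainable if and only if
\[
m\gtrsim
\begin{cases}
d_* & \text{for shared sketches},\\
d_*\,\chi^{1/(2r)} & \text{for oblivious sketches},\\
d_*\,\chi & \text{for adaptive sketches}.
\end{cases}
\]
\end{cor}

In the smooth regime $\chi\asymp1$, and all three thresholds have the order $n^{1/(2r+1)}$ of the statistical dimension. In the sparse regime they separate. For instance, two adaptive measurements per curve are enough exactly when $\rho\gtrsim n^{-r/(r+1)}$.

As an illustration, take $r=3$, which is the decay in one of the simulations of Lv, He and Wang (2021), and suppose that $\rho$ is negligible. Fully observed curves give the rate $n^{-6/7}$. With $m=2$, a shared sketch is inconsistent, the best oblivious sketch gives $n^{-6/13}$, and the best adaptive sketch gives $n^{-3/4}$. For bounded $m$, no oblivious sketch reaches $n^{-1/2}$ over $\mathcal P$, however large $r$ is.

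\section{Conclusion}\label{sec5}

We have determined the minimax prediction rate of the PFLM from $m\ge2$ linear measurements per curve, for shared, oblivious and adaptive sketches. The results assume a Gaussian design, and the tuning uses $r$, $p_0$ and the constants in Condition A. They concern sketches of the curves. A sketch of the kernel matrix whose test functions are built from the complete training curves uses more information, and our lower bounds do not apply to it. We have not determined the optimal rate for $\gamma^*$ alone, or the least number of adaptive rounds.

\appendix
\section{Proofs of the Main Results}

Each argument uses a bounded number of events, so we write $\delta$ for the failure probability of each and rescale it at the end.

\subsection{Proof of Proposition \ref{oracle}}

Let $\mathcal C=\{\Delta\in\RR^p:|\Delta|_1\le2\sqrt{p_0}\,|\Delta|\}$. Separating the $p_0$ largest entries of a vector $z$ from the others gives
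\begin{equation}\label{cone}
\Delta^Tz\le\big(|\Delta|+|\Delta|_1/\sqrt{p_0}\big)|z|_{(p_0)}\le3|\Delta|\,|z|_{(p_0)},\qquad \Delta\in\mathcal C .
\end{equation}
For a candidate $(\alpha,\gamma)$, write $\Delta_\alpha=\alpha^*-\alpha$, $\Delta_\gamma=\gamma^*-\gamma$ and
\[
g=g^*-\xi^T\alpha-\bZ^T\gamma=e+\xi^T\Delta_\alpha+\bZ^T\Delta_\gamma .
\]
Put $\nu^2=\kappa(d/n+\rho)$.

\begin{lem}\label{conc}
Assume \eqref{work} and (W1), with $\tau\ge\lambda$, $n\ge\max(d^2,16)$ and $\nu\le1$. With probability at least $1-\delta$, for all $|\alpha|\le R$ and all $\Delta_\gamma\in\mathcal C$,
\[
\sqrt{\frac\tau\lambda}\,\Big|\frac1N\sum_i\widetilde u_i\varrho_i-\E[ug]\Big|
+\Big|\frac1N\sum_i\bZ_i\varrho_i-\E[\bZ g]\Big|_{(p_0)}\lesssim\epsilon+\nu|\Delta_\gamma| .
\]
\end{lem}

Work on this event. At $(\alpha^*,\gamma^*)$ we have $g=e$. By \eqref{work}, (W1) and Condition A,
\[
|\E[ue]|=\lambda|W^T\alpha^*|\lesssim\lambda/\sqrt\tau,\qquad |\E[\bZ e]|\le\Lambda_{\max}\|e\|\lesssim\sqrt\lambda .
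\]
Hence $(\alpha^*,\gamma^*)$ is feasible when $C_1$ is large enough.

From now on take $(\alpha,\gamma)=(\widehat\alpha,\widehat\gamma)$. Since $|\widehat\gamma|_1\le|\gamma^*|_1$ and $\gamma^*$ is $p_0$-sparse, we have $\Delta_\gamma\in\mathcal C$. Feasibility and Lemma \ref{conc} give
\begin{equation}\label{moments}
\sqrt{\tau/\lambda}\,|\E[ug]|+|\E[\bZ g]|_{(p_0)}\lesssim\epsilon+\nu|\Delta_\gamma| .
\end{equation}
The variables $e$ and $\xi$ are functions of $X$. Condition A therefore gives
\[
\|g\|^2\ge\E\,\mathrm{Var}(g\mid X)\ge\Lambda_{\min}^2|\Delta_\gamma|^2 .
\]
It follows that $|\Delta_\gamma|\lesssim\|g\|$, and then that $\|\xi^T\Delta_\alpha\|\le\|g\|+\|e\|+\Lambda_{\max}|\Delta_\gamma|\lesssim\|g\|+\epsilon$.

Apply (W2) to $\Delta_\alpha$, whose norm is at most $2R$. We obtain $a$ with
\[
\|\xi^T\Delta_\alpha-u^Ta\|\lesssim\epsilon,\qquad |a|\lesssim\sqrt{\tau/\lambda}\,(\|g\|+\epsilon).
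\]
By \eqref{cone} and \eqref{moments},
\[
\|g\|^2=\E\big[(e+\xi^T\Delta_\alpha-u^Ta)g\big]+a^T\E[ug]+\Delta_\gamma^T\E[\bZ g]
\lesssim(\|g\|+\epsilon)(\epsilon+\nu\|g\|).
\]
If $\nu^2\le c_1$ with $c_1$ small, the term $\nu\|g\|^2$ can be moved to the left. This gives $\|g\|\lesssim\epsilon$. \qed

\subsection{Proof of Theorem \ref{upper}}

The constants $R$, $L$ and $c_1$ do not depend on $C_0$. Choose $C_0\ge\max(1,2/c_1)$. Then take $c_0$ small and $n_0$ large, so that $C_0\Phi_0$, $C_0\Phi_\ob$ and $C_0\Phi_\ad$ are as small as needed. In particular, $d_0\ge1$.

In all three cases $\lambda\ge C_0\Phi_0$. This implies $d^{2r+1}\le n$, and hence $d^2\le n$.

For the shared sketch, $\kappa=1$ and $d/n+\rho\le c_1$. Also $\lambda\lesssim\Phi_\sh$ and $d/n\le\lambda$. Lemmas \ref{approx} and \ref{oblem} and Proposition \ref{oracle} give the result.

For $\star\in\{\ob,\ad\}$, the choice \eqref{choice} gives $d_0/2\le d\le d_0$. Thus $C_0\Phi_\star\le\lambda\lesssim\Phi_\star$. It also gives $B\le\max(1,2d/m)$, and each subject of the main sample uses $k+1\le m$ measurements.
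\begin{itemize}
\item In the oblivious case, $\lambda\ge\Phi_\ob$ implies $d^{4r+1}\le nm^{2r}$. Hence $\kappa d/n=B^{2r}d/n\le4^r\lambda$.
\item In the adaptive case, $\lambda\ge\Phi_\ad$ implies $d^{2r+2}\le nm$. Hence $\kappa d/n=Bd/n\le2\lambda$. If $B\ge2$, then $d\ge2(m-1)\ge m$, so Lemma \ref{adlem} applies.
\end{itemize}
In both cases $\kappa\le d^{2r}=1/\lambda$, so $\kappa\rho\le1/C_0$. Therefore $\kappa(d/n+\rho)\le4^r\lambda+1/C_0\le c_1$. Lemmas \ref{approx}--\ref{adlem} and Proposition \ref{oracle} now give $\|\widehat g-g^*\|^2\lesssim\lambda\lesssim\Phi_\star$. \qed

\subsection{Proof of Theorem \ref{lower}}

It suffices to treat each term of $\Phi_\star$ separately. A bound for adaptive sketches holds for the other two classes as well.

\medskip
\noindent\emph{Step 1: the sparse term.} Take $f^*=0$, and let $\bZ\sim N(0,\Lambda_{\min}^2I)$ be independent of $X$. The sparse Varshamov--Gilbert lemma (Rigollet and H\"utter, 2023) gives $M\ge2$ binary vectors of weight $p_0$, with pairwise Hamming distances at least $p_0/2$ and $\log M\gtrsim n\rho$. Rescale them to have squared norm $c\rho$. Their divergences from the model with $\gamma^*=0$ equal $cn\Lambda_{\min}^2\rho/2$. For small $c$, Theorem 2.5 of Tsybakov (2009) gives an error of order $\rho$ with probability at least $1/3$.

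\medskip
\noindent\emph{Step 2: finite-dimensional submodels.} For the remaining terms, keep this $\bZ$ and take $\gamma^*=0$. Let $(\vartheta_j,\phi_j)$, $j\le D$, be eigenpairs of $L_K$ with $\vartheta_j>0$. For a centered Gaussian vector $x\in\RR^D$ with covariance $T$, put
\[
X=\sum_jx_j\vartheta_j^{-1/2}\phi_j,\qquad f^*=\sum_j\theta_j\vartheta_j^{1/2}\phi_j .
\]
Then $\|f^*\|_K=|\theta|$ and $\langle X,f^*\rangle=x^T\theta$. The nonzero $s_\ell$ are the nonzero eigenvalues of $T$, and every measurement is a linear form in $x$.

In each construction, $T$ will have orthonormal eigenvectors $e_1,\dots,e_d$ with a common eigenvalue $\lambda\le d^{-2r}$. Put $w_j=e_j^Tx/\sqrt\lambda$ and $\theta=\sum_j\beta_je_j/\sqrt\lambda$. Then $w\sim N(0,I_d)$ and $Y=\beta^Tw+\varepsilon$. Condition C reads $|\beta|^2\le\lambda$, which implies $|\beta|^2\le1/d$. By projection, $\|\widehat g-g^*\|^2\ge|\widehat\beta-\beta|^2$, where $\widehat\beta=\E[w\widehat g]$. The law of $(X,\bZ)$ does not depend on $\beta$.

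For $\beta\in\{\pm t\}^d$, let $P_\beta$ be the law of everything observed, including the sketch. Let $\beta^{(j)}$ be $\beta$ with its $j$th sign reversed. Suppose that
\begin{equation}\label{assouad}
\sum_{j=1}^d\KL(P_\beta,P_{\beta^{(j)}})\le d/50\qquad\text{for all }\beta .
\end{equation}
By the inequalities of Pinsker and Jensen, the average total variation distance between neighbors is at most $0.1$. Under the uniform prior, Assouad's argument shows that $\widehat\beta$ has at least $0.45d$ wrong signs on average. It therefore has at least $d/8$ wrong signs with probability at least $(0.45-0.125)/0.875>1/3$. On that event the error is at least $dt^2/8$.

We shall also use that, for $v,v'\in[1/2,2]$,
\begin{equation}\label{kl}
\KL\big(N(\mu,v),N(\mu',v')\big)\lesssim(\mu-\mu')^2+(v-v')^2 .
\end{equation}

\medskip
\noindent\emph{Step 3: adaptive sketches.} Take $D=d$, $\lambda=d^{-2r}$ and $T=\lambda I$. The law of the pairs $(Y_i,\bZ_i)$ is the same for all sign patterns.

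Consider one measurement, and drop the subject's index. Let $\Pi$ project onto the span of the directions already measured for this subject. A direction in that span gives nothing new. Any other measurement is equivalent to observing $q^Tw$, for a unit vector $q$ with $\Pi q=0$. Thus each subject has at most $\min(m,d)$ informative measurements.

The subjects are independent, and each choice is a function of earlier observations and of independent randomness. Given the past, $w$ therefore has its Gaussian conditional law given $(Y,\Pi w)$, with $\Pi$ treated as fixed. Hence
\[
q^Tw\mid\text{past}\ \sim\ N\Big(\frac{zy}v,\,1-\frac{z^2}v\Big),\qquad
z=q^T\beta,\quad y=Y-\beta^T\Pi w,\quad v=1+|\beta|^2-|\Pi\beta|^2 .
\]
Here $v\in[1,2]$ and $z^2\le v-1$, so the variance lies in $[1/2,1]$.

Let $z_j,y_j,v_j$ be the same quantities for $\beta^{(j)}$. Then
\[
\sum_j(z-z_j)^2=4t^2,\qquad \sum_j(y-y_j)^2\le4t^2|w|^2,\qquad \sum_j(v-v_j)^2\le16t^2d|\beta|^2\le16t^2 .
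\]
Put $H=|Y|+|\beta||w|$, which bounds $|y|$ and every $|y_j|$. The two conditional means differ by at most
\[
H|z-z_j|+|\beta||y-y_j|+H|v-v_j|,
\]
and the two variances differ by at most $2|z-z_j|+|v-v_j|$. By \eqref{kl}, the conditional divergences sum over $j$ to at most a constant times $t^2(1+H^2)$.

The variable $H$ does not depend on the sketch, and $\E H^2\le6$. The chain rule gives
\[
\sum_j\KL(P_\beta,P_{\beta^{(j)}})\lesssim t^2n\min(m,d).
\]
Thus \eqref{assouad} and Condition C hold with
\[
dt^2\asymp\min\Big\{d^{-2r},\ \frac{d^2}{n\min(m,d)}\Big\}.
\]
The choices $d=\lceil n^{1/(2r+1)}\rceil$ and $d=\lceil(nm)^{1/(2r+2)}\rceil$ give the terms $n^{-2r/(2r+1)}$ and $(nm)^{-r/(r+1)}$.

\medskip
\noindent\emph{Step 4: oblivious sketches.} Put $m'=2m+2$ and $d=\lceil(nm^{2r})^{1/(4r+1)}\rceil$. If $d<m'$, then $n\lesssim m^{2r+1}$, and the required term is at most a constant times $n^{-2r/(2r+1)}$. So assume $d\ge m'$.

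We hide the signal behind $m'$ directions of large variance. For a $D\times m'$ matrix $\Omega$, put
\[
D=d+m',\qquad T=\lambda I+\mu\,\Omega\Omega^T,\qquad \lambda=\tfrac12D^{-2r},\qquad \mu=\frac{(m')^{-2r}}{128D}.
\]
Condition B holds whenever $\|\Omega\|_\op\le8\sqrt D$.

The measurements of subject $i$ are equivalent to $S_ix_i$, where $S_i$ has at most $m$ orthonormal rows. The joint law of the $S_i$ does not depend on $\Omega$. Let $\Omega$ be standard Gaussian and independent of them. Then each $S_i\Omega$ is standard Gaussian, and fact (F2) in Appendix B gives
\[
\E\tr(S_iTS_i^T)^{-1}\le\frac1\mu\cdot\frac m{m'-m-1}\le\frac1\mu .
\]
Also $\E\|\Omega\|_\op\le2\sqrt D$. By Markov's inequality, we can fix an $\Omega$ of full rank such that $\|\Omega\|_\op\le8\sqrt D$ and
\begin{equation}\label{mask}
\sum_i\E\tr(S_iTS_i^T)^{-1}\le2n/\mu ,
\end{equation}
where the expectation is now over the sketch alone. Let $e_1,\dots,e_d$ be an orthonormal basis of the orthogonal complement of the range of $\Omega$.

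Given the sketch, put $\widehat w_i=\E[w_i\mid S_ix_i]$ and $M_i=\Cov(\widehat w_i)$. Then $M_i\preceq I$ and
\[
(M_i)_{jj}=\lambda\,e_j^TS_i^T(S_iTS_i^T)^{-1}S_ie_j,\qquad \tr M_i\le\lambda\tr(S_iTS_i^T)^{-1}.
\]
The law of $S_ix_i$ does not depend on $\beta$, and
\[
Y_i\mid S_ix_i\ \sim\ N\big(\beta^T\widehat w_i,\ 1+|\beta|^2-\beta^TM_i\beta\big).
\]
Reversing sign $j$ changes the mean by a variable with second moment $4t^2(M_i)_{jj}$. It changes the variance by at most $4t(M_i)_{jj}^{1/2}$. By \eqref{kl} and \eqref{mask},
\[
\sum_j\KL(P_\beta,P_{\beta^{(j)}})\lesssim t^2\lambda n/\mu\asymp t^2d^{1-2r}nm^{2r}\le t^2d^{2r+2}.
\]
So \eqref{assouad} and Condition C hold with $dt^2\asymp d^{-2r}\asymp(nm^{2r})^{-2r/(4r+1)}$.

\medskip
\noindent\emph{Step 5: shared sketches.} Take $D=d=8m$, $\lambda=d^{-2r}$ and $T=\lambda I$. Draw $\beta$ uniformly from the sphere of radius $\sqrt\lambda$, and let $\Pi$ project onto the measured directions. Given the sketch, the reflection $\beta\mapsto2\Pi\beta-\beta$ preserves both the prior and the law of the data. At least one point of each reflected pair is at distance $|\beta-\Pi\beta|$ or more from $\widehat\beta$. Since $\E|\Pi\beta|^2\le\lambda/8$, we have $|\beta-\Pi\beta|^2\ge\lambda/2$ with probability at least $3/4$. Thus the error is at least $\lambda/2\asymp m^{-2r}$ with probability at least $3/8$. \qed

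\section{Useful Lemmas and Technical Details}

Besides Bernstein's inequality and standard net and singular value bounds (Vershynin, 2018), we use four known facts.

\begin{itemize}
\item[(F1)] (Chevet--Gordon.) Let $G$ be a standard Gaussian matrix. If the sets $S,S'$ have radii $R_S,R_{S'}$ and Gaussian widths $w_S,w_{S'}$, then $\E\sup_{a\in S,\,a'\in S'}a^TGa'\le w_SR_{S'}+w_{S'}R_S$. In particular, $\E\|AGA'\|_\op\le\|A\|_F\|A'\|_\op+\|A\|_\op\|A'\|_F$.

\item[(F2)] Let $G$ be an $l\times q$ standard Gaussian matrix. If $l\ge q+2$, then $\E(G^TG)^{-1}=I/(l-q-1)$. If $l\ge2q$ and $0<t\le1/6$, then $\PP(\sigma_{\min}(G)\le t\sqrt l)\le(6t)^{l/2}$. For $q\ge2$ this tail bound follows from Proposition A.3 of Halko, Martinsson and Tropp (2011). For $q=1$ it is a chi-square bound.

\item[(F3)] (Tropp, 2016.) Let $A_i$ be independent centered $d\times d$ random matrices, and let $V$ be the larger of $\|\sum_i\E A_iA_i^T\|_\op$ and $\|\sum_i\E A_i^TA_i\|_\op$. Then
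\[
\E\Big\|\sum_iA_i\Big\|_\op\lesssim\sqrt{V\log(2d)}+\log(2d)\big(\E\max_i\|A_i\|_\op^2\big)^{1/2}.
\]

\item[(F4)] For polynomials of bounded degree in Gaussian variables, the $L_q$-norms of any two fixed orders $1\le q<\infty$ are comparable, with constants that do not depend on the dimension.
\end{itemize}

Realize each $\omega_\ell$ as $L_K^{1/2}$ applied to white noise, and expand that noise in the eigenbasis of Section \ref{sec2}. This gives
\begin{equation}\label{rep}
\xi=d^{-1/2}Gx ,
\end{equation}
where $G$ is a standard Gaussian matrix with $d$ rows and infinitely many columns. We repeatedly use $\sum_{j>q}s_j\lesssim(q+1)^{1-2r}$.

\subsection{Proof of Lemma \ref{approx}}

By \eqref{rep}, $\E\tr\Gamma=\sum_js_j\lesssim1$. We next show that the minimum defining $\alpha^*$ has expectation $O(\lambda)$. If $d<4$, this follows by trying $\alpha=0$.

Otherwise put $q=\lfloor d/2\rfloor-1$. Let $G_1$ consist of the first $q$ columns of $G$, and try
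\[
\alpha=\sqrt d\,G_1(G_1^TG_1)^{-1}(\theta_1,\dots,\theta_q)^T .
\]
By (F2), $\E|\alpha|^2\le d/(d-q-1)\le2$. The first $q$ coordinates of $G^T\alpha/\sqrt d$ agree with those of $\theta$, and the other columns of $G$ are independent of $\alpha$. Hence
\[
\E\|\langle X,f^*\rangle-\xi^T\alpha\|^2=\sum_{j>q}s_j\Big(\theta_j^2+\frac{\E|\alpha|^2}d\Big)\lesssim\lambda .
\]
Markov's inequality gives the three bounds in \eqref{work}. The last identity is the first-order condition for $\alpha^*$. \qed

\subsection{Proof of Lemma \ref{oblem}}

Since $k\le d$ and $2r>1$, we have $\tau\ge\lambda$. Also $\kappa=B\tau/\lambda=B^{2r}$.

Each pilot group has $N/B\ge k\sqrt n/4$ subjects. The usual singular value bounds and a union bound show that, with probability tending to one,
\[
\tfrac12\Cov(\xi_{I_b})\preceq\widehat\Gamma_b\preceq2\Cov(\xi_{I_b})\qquad\text{for all }b .
\]
This gives (W1). For (W2), it suffices to find, for every $\Delta$, a vector $\Delta'$ such that
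\begin{equation}\label{split}
|\Delta'|\lesssim|\Delta|,\qquad \|\xi^T(\Delta-\Delta')\|^2\lesssim\lambda|\Delta|^2,\qquad
\sum_b\|\xi_{I_b}^T\Delta'_{I_b}\|^2\lesssim\|\xi^T\Delta\|^2+\tau|\Delta|^2 .
\end{equation}
Indeed, $a=W^{-1}\Delta'$ then satisfies $u^Ta=\xi^T\Delta'$ and $|a|^2\le2\sum_b\|\xi_{I_b}^T\Delta'_{I_b}\|^2+\tau|\Delta'|^2$.

\medskip
\noindent\emph{Events for the sketch.} Put $q_0=\lfloor k/2\rfloor$ and $q_1=\lfloor d/8\rfloor$. Split $G=(G^0,G^1,G^2)$ into its first $q_0$ columns, its next $q_1$ columns and the rest. Split $H=G\,\mathrm{diag}(\sqrt{s_j})$ in the same way. Then $\|\xi^T\Delta\|^2=|H^T\Delta|^2/d$. A subscript $b$ selects the rows in $I_b$, and conditions on matrices without columns are void.

By (F1) and Markov's inequality, with probability at least $1-\delta$,
\begin{equation}\label{global}
\|(G^0,G^1)\|_\op^2\lesssim d,\qquad \|H^2\|_\op^2\lesssim d\lambda .
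\end{equation}
Call a block $b$ good if
\[
\sigma_{\min}(G_b^0)^2\ge k/L_1,\qquad \|(H_b^1,H_b^2)\|_\op^2\le L_1k^{1-2r}.
\]
For a large constant $L_1$, (F1) and (F2) show that each block is bad with probability at most $\delta/2$. By Markov's inequality, the set $\mathcal B$ of good blocks has $|\mathcal B|\ge B/2$ with probability at least $1-\delta$.

Let the columns of $Q_b$ be an orthonormal basis of the kernel of $(G_b^0)^T$, and put $F_b=Q_b^TG_b^1$. Given $G^0$, these are independent standard Gaussian matrices, each with $k-q_0\ge k/2$ rows. Stacking any fixed collection of at least $B/2$ of them gives a matrix with at least $d/4\ge2q_1$ rows. By (F2), its least singular value is below $t\sqrt d/2$ with probability at most $(6t)^{d/8}$.

There are at most $2^d$ collections. For a small constant $t$, the bound therefore holds for all of them at once, with probability at least $1-\delta$. In particular, the stack $F$ of the good blocks satisfies $\sigma_{\min}(F)\gtrsim\sqrt d$.

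\medskip
\noindent\emph{Construction of $\Delta'$.} Put $z^i=(G^i)^T\Delta$ for $i=0,1$. By \eqref{global}, $|z^i|\lesssim\sqrt d\,|\Delta|$.

First share the leading coordinates equally among the good blocks. Define $y\in\RR^d$ by
\[
y_{I_b}=|\mathcal B|^{-1}\big((G_b^0)^T\big)^+z^0\qquad(b\in\mathcal B),
\]
and by zero on the other blocks. Then $|y|^2\le L_1|z^0|^2/(k|\mathcal B|)\lesssim|\Delta|^2$.

Next correct the middle coordinates, using directions that do not affect the leading ones. Put
\[
(y'_b)_{b\in\mathcal B}=(F^T)^+\big(z^1-(G^1)^Ty\big),\qquad \Delta'_{I_b}=y_{I_b}+Q_by'_b\qquad(b\in\mathcal B),
\]
and let $\Delta'$ vanish on the other blocks. The bound on $\sigma_{\min}(F)$ gives $|\Delta'|\lesssim|\Delta|$.

By construction, $(G^0,G^1)^T(\Delta-\Delta')=0$. The second bound in \eqref{split} now follows from \eqref{global}. Finally, $(G_b^0)^T\Delta'_{I_b}=z^0/|\mathcal B|$ for every good block. Hence
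\[
\sum_b\|\xi_{I_b}^T\Delta'_{I_b}\|^2\le\frac{|(H^0)^T\Delta|^2}{d\,|\mathcal B|}+\frac{L_1k^{1-2r}}d|\Delta'|^2
\lesssim\|\xi^T\Delta\|^2+\tau|\Delta|^2 .
\]
This proves \eqref{split}. \qed

\subsection{Proof of Lemma \ref{adlem}}

Put $\Sigma_t=W_t^T(\Gamma+\lambda I)W_t$, so that $\Sigma_0\preceq I$. Condition on the rounds before $t$, and suppose that $\Sigma_t\preceq I$. Then $\Cov(w)\preceq I$.

Given $w$, the vectors $w'$ and $w''$ are independent with mean $w$, and
\[
\E[w'w'^T\mid w]=(1+1/h)\,ww^T+|w|^2I/h,\qquad \E[|w'|^2\mid w]\le3d|w|^2/h .
\]
Since $h\asymp m\le d$, (F4) yields
\[
\big\|\E|w''|^2w'w'^T\big\|_\op\lesssim d^3/m^2,\qquad \big(\E|w'|^4|w''|^4\big)^{1/4}\lesssim d^2/m .
\]
Apply (F3), bounding the maximum by the sum of fourth powers. Since $d^{2r+2}\le nm$, we obtain
\[
\E\|\widehat\Sigma_t-\Sigma_t\|_\op\lesssim\log(2d)\Big(\sqrt{\frac{d^3}{nm^2}}+\frac{d^2}{mn^{3/4}}\Big)
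\le\log(2d)\big(n^{-\frac{2r-1}{4r+4}}+n^{-\frac1{12}}\big)\lesssim\eta^2\log n .
\]
Thus $\|\widehat\Sigma_t-\Sigma_t\|_\op\le\eta$, except with probability $O(\eta\log n)$.

Write $\zeta_t=\|\Sigma_t^{-1}\|_\op$. On this event,
\[
\Sigma_t\preceq\widehat\Sigma_t+\eta I\preceq(1+2\eta\zeta_t)\Sigma_t .
\]
Therefore $\Sigma_{t+1}\preceq I$ and $\zeta_{t+1}\le1+2\eta\zeta_t$.

For large $n$, all $J$ rounds succeed with probability at least $1-\delta$. Since $\zeta_0\le(R^2+1)/\lambda\le(R^2+1)n$ and $\eta^J\le n^{-2}$, we then have $\zeta_J\le2+(2\eta)^J\zeta_0\le3$. In other words,
\[
\tfrac13I\preceq W^T(\Gamma+\lambda I)W\preceq I .
\]
The upper bound gives (W1) with $\tau=\lambda$. The lower bound gives (W2) with $a=W^{-1}\Delta$. \qed

\subsection{Proof of Lemma \ref{conc}}

We have $n/4\le N\le n/2$. Put $Y^0=\langle X,f^*\rangle+\varepsilon$, which is Gaussian with variance at most $2$. Then
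\[
\varrho_i=Y_i^0+\bZ_i^T\Delta_\gamma-\widetilde\xi_i^T\alpha .
\]
Averaging over $v_i$ turns $\widetilde\xi_i$ into $\xi_i$. The two empirical averages in the lemma thus have means $\E[ug]$ and $\E[\bZ g]$. We bound their fluctuations term by term.

\medskip
\noindent\emph{Terms without the probe.} Fix a unit vector $a\in\RR^d$. Let $z_i$ be either $Y_i^0$ or $\bZ_i^Ta'$, where $a'$ is a fixed $p_0$-sparse unit vector. For $i$ in group $b$, the variable $N^{-1}(a^T\widetilde u_i)z_i$ has sub-exponential norm $O(B|a_{I_b}|/N)$. The squares of these norms sum to $O(B/N)$. Bernstein's inequality bounds the centered sum by a constant times $\sqrt{Bt/N}+Bt/N$, with probability at least $1-2\exp(-t)$.

Use a $1/4$-net of size $9^d$ for $a$. For $a'$, use one such net for each support, with total size at most $(9ep/p_0)^{p_0}$. We may take $t\asymp d$ for $Y^0$, and $t\asymp d+n\rho$ for $\bZ$. Since $B(d/n+\rho)\le\nu^2\le1$, the square root term dominates. With \eqref{cone}, the contribution of $\widetilde u_i(Y_i^0+\bZ_i^T\Delta_\gamma)$ is at most a constant times
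\[
\sqrt{Bd/n}+\sqrt{B(d/n+\rho)}\,|\Delta_\gamma| .
\]
The same argument applies with $B=1$ and with $a^T\bZ_i$ in place of $a^T\widetilde u_i$, where $a$ is now $p_0$-sparse. It bounds the contribution of $\bZ_i(Y_i^0+\bZ_i^T\Delta_\gamma)$, in the norm $|\cdot|_{(p_0)}$, by a constant times $\sqrt\rho\,(1+|\Delta_\gamma|)$.

\medskip
\noindent\emph{The instrument and the probe.} We claim that
\begin{equation}\label{probe}
\E\Big\|\frac1N\sum_i\widetilde u_i\widetilde\xi_i^T-\E[u\xi^T]\Big\|_\op\lesssim\sqrt{Bd/n}.
\end{equation}
This is trivial if $\Gamma=0$. Otherwise write $v_i=\zeta_i\xi_i/|\xi_i|+v_i^\perp$. Here $\zeta_i\sim N(0,1)$ is independent of the data. Given the data and $\zeta_i$, the vector $v_i^\perp$ is centered Gaussian with covariance at most $I$. Then
\[
\widetilde\xi_i=\zeta_i^2\xi_i+\zeta_i|\xi_i|v_i^\perp .
\]
The matrix $N^{-1}\sum_i\zeta_i^2\widetilde u_i\xi_i^T$ has mean $\E[u\xi^T]$. By (W1), \eqref{work} and (F4), its mean squared deviation in Frobenius norm is $O(B^2k/N)=O(Bd/n)$.

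The remaining matrix is $AV^\perp$. Here $A$ has columns $N^{-1}\zeta_i|\xi_i|\widetilde u_i$, and $V^\perp$ has rows $(v_i^\perp)^T$. By Jensen's inequality, replacing $V^\perp$ by a standard Gaussian matrix can only increase the conditional expected norm. So (F1) bounds that expectation by $\|A\|_F+\sqrt d\,\|A\|_\op\le2\sqrt d\,\|A\|_\op$. The matrix $\E AA^T$ is block diagonal, and (W1) and (F4) give
\[
\E\|A\|_\op^2\le\|\E AA^T\|_\op+\big(\E\|AA^T-\E AA^T\|_F^2\big)^{1/2}
\lesssim\frac BN+\frac{B^2k}{N^{3/2}}\lesssim\frac Bn .
\]
The last step uses $Bk=d\le\sqrt n$. This proves \eqref{probe}.

\medskip
\noindent\emph{The scalars and the probe.} Put $\bar u=(\Gamma^+)^{1/2}\xi$. By joint Gaussianity, $\bZ=Q\bar u+\bZ'$, where $\|Q\|_\op\le\Lambda_{\max}$ and $\bZ'$ is independent of $\xi$, with covariance at most $\Lambda_{\max}^2I$. The bound \eqref{probe}, with $B=1$ and $\bar u$ in place of $u$, shows that $Q\bar u$ contributes $O(\sqrt{d/n})$.

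Let $\widetilde\Xi$ have rows $\widetilde\xi_i^T$. We have $\E\widetilde\xi_i\widetilde\xi_i^T=(\tr\Gamma)I+2\Gamma$ and $\E|\widetilde\xi_i|^4\lesssim d^2$. As for $A$ above, these give $\E\|\widetilde\Xi\|_\op^2\lesssim N+d\sqrt N\lesssim n$. The $p_0$-sparse unit vectors have Gaussian width $O(\sqrt{n\rho})$. Conditioning on $\widetilde\Xi$ and applying (F1), we find
\[
\E\sup_{|\alpha|\le R}\Big|\frac1N\sum_i\bZ_i'\widetilde\xi_i^T\alpha\Big|_{(p_0)}
\lesssim\frac{\sqrt{n\rho}+\sqrt d}N\,\E\|\widetilde\Xi\|_\op\lesssim\sqrt\rho+\sqrt{d/n}.
\]

Apply Markov's inequality to the probe terms and add all the bounds. Since $B\tau/\lambda=\kappa\ge1$, the total is at most a constant times $\epsilon+\nu|\Delta_\gamma|$. \qed

\end{document}
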